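\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Det}{\mathcal{D}}
\newcommand{\Mach}{\mathcal{M}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\Synth}[1]{\textnormal{\textsc{Synthesis}}(#1)}
\newcommand{\start}{\mathsf{start}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tile}{\mathsf{tile}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}

\title{Information Forks in Dynamic Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

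\begin{document}
\maketitle

\begin{abstract}
Distributed synthesis asks whether the processes of a network can satisfy a
temporal specification while each acts on its own view. For a fixed
architecture, the question is decidable exactly when there is no information
fork.

We determine what replaces this criterion when the architecture changes over
time. We consider any number of processes running a full-information protocol.
In every round, an adversary publicly chooses both the communication links and
the processes that read each input. In this setting, forks that are arbitrarily
large and never resolved can be harmless, whereas a stream of overlapping forks,
each of which is resolved, can cause undecidability.

We introduce the \emph{fork depth} of an adversary. For every $\omega$-regular
adversary, we show that LTL synthesis is decidable if and only if the fork depth
is finite, and if and only if every realizable specification has a solution with
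finite memory and bounded messages. Finiteness of the fork depth is itself
decidable. The characterization of network models conjectured by B\'erard,
Bollig, Bouyer, F\"ugger, and Sznajder follows as a special case.
\end{abstract}

\section{Introduction}

B\"uchi and Landweber~\cite{BL69} showed that a single reactive process can be
synthesized from an $\omega$-regular specification. For two processes with
separate inputs this is no longer possible~\cite{PR79,PR90}, and much of the
theory of distributed synthesis has since been concerned with locating the
boundary. Pipelines and related architectures are decidable~\cite{PR90,KV01}.
Finkbeiner and Schewe~\cite{FS05} gave an effective criterion for all fixed
architectures: synthesis is decidable if and only if there is no
\emph{information fork}, that is, no two processes each receive information that
the other cannot infer. More architectures become decidable if the specification
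cannot constrain the messages~\cite{GSZ09}.

Distributed algorithms, however, are commonly designed for networks that change
from round to round~\cite{CS09,KLO10}. B\'erard \emph{et al.}~\cite{BBBFS20}
studied synthesis in such networks. Their two processes each receive a private
input in every round, send their entire history over a dynamic link, and learn
the state of that link. Under an $\omega$-regular adversary, synthesis is then
decidable if and only if the number of consecutive rounds without communication
is bounded~\cite{BBBFS22}. They conjectured a criterion for more processes, and
asked whether the ideas of~\cite{FS05} extend to dynamic architectures with
causal memory. Bollig \emph{et al.}~\cite{BBFGNS26} recently treated two
processes that do not learn the state of the link, assuming that some message is
delivered in every round. There, decidability coincides with repeated
solvability of consensus in bounded time.

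For more processes, sufficient conditions come from games with imperfect
information. They require that information be hierarchical, possibly in a
changing order or only infinitely often~\cite{BMB18}, or that the state
recurrently become common knowledge~\cite{BM17}. Berwanger, Doyen, and
Soullard~\cite{BDS23} solve games with full-information communication among many
observers, only one of which acts. For asynchronous processes with causal
memory, synthesis is undecidable in general~\cite{Gim22}.

A general criterion for dynamic architectures has to account for two phenomena.
Both appear once the adversary controls the access to inputs as well as the
links, as it does when requests arrive sporadically, sensors are shared, or
processes go offline.

\medskip
\noindent\emph{Large forks can be harmless.}
Let process~1 read a long private input, then let process~2 do so, and suppose
that they never communicate. Their information is incomparable forever, and by
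an unbounded amount. Still, synthesis is decidable. When process~2 starts
reading, all that matters about the first input is a state of the specification
automaton.

\medskip
\noindent\emph{Harmless forks can add up.}
Let three processes take turns in missing a burst of inputs, and let each catch
up just before its next turn. At any time, the inputs that are not known to
everybody stem from three bursts, a pattern that is decidable in isolation. Yet
synthesis is undecidable, because each fork can pass a growing amount of
information to the next before it is resolved. If each process catches up one
burst earlier, synthesis is decidable again.

\medskip
In this paper we give an exact and effective criterion. We group the past inputs
according to the set $S$ of processes that know them, and attach a counter to
each group. The counter grows when the group receives inputs, and it moves with
the group along the links. It is subject to one rule: it exceeds by at most one
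the largest counter of a group that some member of $S$ does not know. The
\emph{fork depth} of an adversary is the supremum of these counters. We show
that, for every number of processes and every $\omega$-regular adversary,
synthesis is decidable if and only if the fork depth is finite
(Theorem~\ref{thm:main}).

As in~\cite{BBBFS20}, the choices of the adversary are public and specifications
do not mention the contents of messages. Our theorem therefore does not subsume
those of~\cite{FS05} and~\cite{BBFGNS26}.

Our proofs use some known ideas. Merging equivalent histories goes back
to~\cite{BKP11}. Choosing representatives of least signature, so as to preserve
a parity condition, is due to~\cite{BMR16} and is also used in~\cite{BBFGNS26}.
Comparing the outputs of two processes that cannot tell their relative position
is the method of~\cite{PR90}. Our contribution is the invariant, together with a
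compression scheme and a reduction that both match it exactly.

\medskip
\noindent\emph{Outline.}
Section~\ref{sec:problem} introduces the model and the fork depth, and states
the main theorem. Section~\ref{sec:memory} shows that finite fork depth allows
us to bound the memory of an algorithm. Section~\ref{sec:games} derives
decidability (Theorem~\ref{thm:dec}). Section~\ref{sec:tiling} proves
undecidability for infinite fork depth (Theorem~\ref{thm:undec}), and
Section~\ref{sec:effective} shows that the criterion is effective
(Theorem~\ref{thm:effective}). Section~\ref{sec:conclusion} lists open
questions.

\section{The Synthesis Problem}
\label{sec:problem}

We fix a set $P=\{1,\dots,n\}$ of \emph{processes} and a finite set $E$ of
\emph{sources}. Each source $e$ has a finite input alphabet
$X_e\supseteq\{0,1\}$, and each process $p$ has a finite output alphabet
$Y_p\supseteq\{0,1\}$. Let $X=\prod_e X_e$ and $Y=\prod_p Y_p$. Rounds are
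numbered $1,2,\dots$. For a statement $\psi$, we write $[\psi]\in\{0,1\}$ for
its truth value. A parity condition holds if the least priority that occurs
infinitely often is even.

An \emph{architecture} $a$ consists of a reflexive relation $\to_a$ on $P$ and a
map $R_a\colon E\to 2^P$. In a round with architecture $a$, process $q$ learns
everything that the processes $p$ with $p\to_a q$ knew after the previous round.
Moreover, the processes in $R_a(e)$ read the current symbol of source $e$. Let
$\Gamma$ be the finite set of all architectures. A finite or infinite word over
$\Gamma$ is a \emph{schedule}.

\subsection{Histories and Views}

For $S\subseteq P$, let $a(S)=\{q\mid p\to_a q\text{ for some }p\in S\}$. We
extend this to finite schedules by $\varepsilon(S)=S$ and
$(\sigma a)(S)=a(\sigma(S))$. These maps are monotone, and
$S\subseteq\sigma(S)$.

An \emph{event} of a schedule $\sigma=a_1\cdots a_t$ is a pair $(e,r)$ with
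$e\in E$ and $1\le r\le t$. Its set of \emph{holders} is
$(a_{r+1}\cdots a_t)(R_{a_r}(e))$. A \emph{class} is a nonempty subset of $P$,
and it is \emph{proper} if it differs from $P$. The \emph{events of class $S$}
are those whose set of holders is exactly $S$. From now on, $S,T,U$ range over
classes.

A \emph{history} is a finite word over $\Gamma\times X$. Equivalently, it is a
finite schedule together with an input symbol for each of its events. The
\emph{view} of $p$ consists of the schedule and the symbols of the events that
$p$ holds.

\begin{remark}\label{rem:standard}
Call an architecture \emph{standard} if $E=P$ and $R_a(p)=a(\{p\})$ for all $p$.
Each process then has its own source, and its messages include the current
input. For $n=2$, this is the model of~\cite{BBBFS20}. General architectures
also cover processes without inputs, shared inputs, and inputs that arrive only
in some rounds.
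\end{remark}

\subsection{Specifications and Algorithms}

An \emph{execution} is an infinite word over $\Gamma\times X\times Y$.
Specifications are formulas of linear-time temporal logic (LTL) whose atomic
propositions test the current architecture, inputs, and outputs.

A \emph{distributed algorithm} has, for each process $p$, a function from the
views of $p$ on nonempty histories to $Y_p$. It turns every infinite word over
$\Gamma\times X$ into an execution. The algorithm is \emph{finite-state} if it
can be implemented as follows. Each process has finitely many local states. In a
round with architecture $a$, process $q$ computes its output and its next state
from $a$, the symbols it reads, and the previous states of all $p$ with
$p\to_a q$. In particular, messages have bounded size.

An \emph{adversary} is a nonempty set $A\subseteq\Gamma^\omega$, and $\Pref(A)$
is the set of finite prefixes of its elements. An algorithm \emph{fulfills}
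$\varphi$ under $A$ if all its executions with a schedule in $A$ satisfy
$\varphi$. If there is such an algorithm, $\varphi$ is \emph{realizable} under
$A$.

\begin{definition}
For a fixed adversary $A$, the problem $\Synth{A}$ is the following:
\begin{description}
\item[Input:] an LTL formula $\varphi$
\item[Question:] Is $\varphi$ realizable under $A$?
\end{description}
\end{definition}

\subsection{Fork Depth}

Note that $T\not\supseteq S$ means that some member of $S$ does not know the
events of class $T$.

\begin{definition}\label{def:depth}
We define the \emph{weight} $N_\sigma(S)\in\Nat$ by induction on $\sigma$. Let
$N_\varepsilon(S)=0$. For $\sigma=\tau a$, and with $\max\emptyset=0$, let
\begin{align}
M_\sigma(S)&=\sum_{T:\ a(T)=S}N_\tau(T)\;+\;\bigl|\{e\in E\mid R_a(e)=S\}\bigr|,
\label{eq:flow}\\
N_\sigma(S)&=\min\Bigl\{\,M_\sigma(S),\ 1+\max_{T\not\supseteq S}N_\sigma(T)\Bigr\}.
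\label{eq:cap}
\end{align}
The \emph{fork depth} of $A$ is the supremum of $N_\sigma(S)$ over all
$\sigma\in\Pref(A)$ and all classes $S$.
\end{definition}

System~\eqref{eq:cap} has exactly one solution. Indeed, it says that
$N_\sigma(S)\ge1$ iff $M_\sigma(S)\ge1$ and that, for $k\ge2$,
\begin{equation}\label{eq:levels}
N_\sigma(S)\ge k\quad\Longleftrightarrow\quad
M_\sigma(S)\ge k\ \text{ and }\ N_\sigma(T)\ge k-1
\text{ for some }T\not\supseteq S .
\end{equation}
This determines a decreasing sequence of sets $\{S\mid N_\sigma(S)\ge k\}$. By
induction on $\sigma$, the weight of a class is at most its number of events,
and it is zero only if the class has no events.

\begin{theorem}\label{thm:main}
For every $\omega$-regular adversary $A$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\Synth{A}$ is decidable.
\item[(2)] Every LTL formula that is realizable under $A$ is fulfilled under $A$
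by a finite-state algorithm.
\item[(3)] $A$ has finite fork depth.
\end{enumerate}
Given an automaton for $A$, one can decide whether these conditions hold.
\end{theorem}

The theorem is the combination of Theorems~\ref{thm:dec}, \ref{thm:undec},
and~\ref{thm:effective} below. Before proving them, we return to the two
phenomena from the introduction.

\begin{example}
Let $n=2$, with one source. Architecture $a_i$ has no links other than loops,
and only process $i$ reads the source. During a block of $a_1$'s, the weight of
$\{2\}$ does not grow, and that of $\{1\}$ exceeds it by at most one. The same
holds with the roles exchanged. Hence, the adversary that allows all schedules
with at most $k$ blocks has fork depth at most $k$. Its synthesis problem is
decidable, although the processes never communicate.
\end{example}

\begin{example}
Let $n=3$, with one source, and let $S_i=P\setminus\{i\}$. In architecture
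$b_i$, there are no links other than loops and the source is read by $S_i$. In
$c_i$, nobody reads the source and the only other links lead from all processes
to $i$. Thus, $c_i$ maps $S_i$ to $P$ and fixes the other two classes $S_j$.
Consider
\[
A_{\mathrm{early}}=(c_2b_1^+\,c_3b_2^+\,c_1b_3^+)^\omega
\qquad\text{and}\qquad
A_{\mathrm{late}}=(c_1b_1^+\,c_2b_2^+\,c_3b_3^+)^\omega .
\]
If the bursts $b_i^+$ are long enough, the weights of $(S_1,S_2,S_3)$ after each
burst are:
\[
\begin{array}{c|cccccc}
\text{burst} & 1&2&3&4&5&6\\ \hline
A_{\mathrm{early}} & (1,0,0)&(1,2,0)&(0,1,2)&(2,0,1)&(1,2,0)&(0,1,2)\\
A_{\mathrm{late}}  & (1,0,0)&(1,2,0)&(1,2,3)&(4,2,3)&(4,5,3)&(4,5,6)
\end{array}
\]
Under $A_{\mathrm{early}}$, at most one proper class has events after a round
$c_i$, so its weight drops to $1$. The fork depth is at most $3$ and synthesis
is decidable. Under $A_{\mathrm{late}}$, two incomparable classes survive each
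round $c_i$ from the third on, and they preserve each other's weights. The
$j$-th burst can reach weight $j$, and synthesis is undecidable.
\end{example}

If the architecture is static, or if all processes receive private inputs in
every round, the criterion reduces to a condition on graphs. The second case is
the conjecture of~\cite{BBBFS20}.

\begin{corollary}\label{cor:special}
\leavevmode
\begin{enumerate}
\item[(a)] For $a\in\Gamma$, $\Synth{\{a^\omega\}}$ is decidable iff the sets
$a^n(R_a(e))$, $e\in E$, are linearly ordered by inclusion.
\item[(b)] For a nonempty set $\mathcal N$ of standard architectures,
$\Synth{\mathcal N^\omega}$ is decidable iff, for all $a\in\mathcal N$ and
$p,q\in P$, there is a $\to_a$-path from $p$ to $q$ or from $q$ to $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that, for some $\sigma$ and $d\ge0$, the classes with more than $d$
events form a chain. Then all weights at $\sigma$ are at most $d+n$. Otherwise,
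\eqref{eq:levels} yields classes $T_0,\dots,T_n$ of weight greater than $d$ with
$T_{i+1}\not\supseteq T_i$. These would be $n+1$ strictly decreasing nonempty
subsets of $P$.

(a) An event of source $e$ that is at least $n$ rounds old has the holders
$a^n(R_a(e))$. If these sets form a chain, the above applies with $d=n|E|$. Now
suppose that two of them, $S$ and $T$, are incomparable. Both are fixed by $a$,
and both gain an event in every round after the $n$-th. That event is new or
comes from another class, which has positive weight. So, if $S$ and $T$ have
weight at least $k$ before such a round, then $M(S),M(T)\ge k+1$ after it. By
\eqref{eq:levels}, both weights are then at least $k+1$. The fork depth is
infinite.

(b) If some $a\in\mathcal N$ has no path between $p$ and $q$, the sets reachable
from $p$ and from $q$ are incomparable. As shown in (a), the weights along
$a^\omega$ are unbounded. Now assume the path condition. If $S$ and $T$ are
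incomparable, take $p\in S\setminus T$ and $q\in T\setminus S$. A path between
them shows that every $a\in\mathcal N$ enlarges $S$ or $T$. Comparable sets of
holders remain comparable. Hence, any two events that are at least $2n$ rounds
old have comparable sets of holders, and we can take $d=2n^2$.
\end{proof}

\section{Bounded-Memory Algorithms for Finite Fork Depth}
\label{sec:memory}

Let $A$ be $\omega$-regular, of fork depth at most $K$, and let $\varphi$ be an
LTL formula. Fix a deterministic parity automaton $\Aut$, with states $Q$ and
initial state $q_0$, that accepts an execution iff it satisfies $\varphi$ or its
schedule is not in $A$. We show that an algorithm needs to retain only a bounded
amount of information about the events of each class.

\subsection{Distributed Algorithms as Register Machines}

We give each class a register, which is known to the members of the class.

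\begin{definition}\label{def:machine}
A \emph{machine} $\Mach$ has a finite nonempty set $V_\sigma(S)$ for every
$\sigma\in\Gamma^*$ and every class $S$. We require that $V_\sigma(S)$ be a
singleton if $N_\sigma(S)=0$. For $\sigma=\tau a$, let
\[
W_\sigma(S)=\prod_{T:\ a(T)=S}V_\tau(T)\ \times\prod_{e:\ R_a(e)=S}X_e .
\]
For nonempty $\sigma$, the machine has \emph{update} and \emph{output} functions
\[
g_{\sigma,S}\colon\prod_{T\supseteq S}W_\sigma(T)\to V_\sigma(S)
\qquad\text{and}\qquad
o_{\sigma,p}\colon\prod_{T\ni p}W_\sigma(T)\to Y_p .
\]
\end{definition}

A \emph{state} at $\tau$ is a tuple $v\in\prod_SV_\tau(S)$. There is a unique
state at $\varepsilon$. On reading $(a,x)$ in state $v$, the machine rearranges
the components of $v$ and $x$ into a tuple $u\in\prod_SW_{\tau a}(S)$,
discarding the symbols that nobody reads. It then applies the output and update
functions to $u$. A machine is \emph{winning} if $\Aut$ accepts all its
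executions. Two machines are \emph{equivalent} if they have the same executions.

The register $(\sigma,S)$, for nonempty $\sigma$, is \emph{transparent} if
$V_\sigma(S)=W_\sigma(S)$ and $g_{\sigma,S}$ returns $u_S$. If $N_\sigma(S)=0$,
then $M_\sigma(S)=0$ and $W_\sigma(S)$ is a singleton. So transparency never
conflicts with the requirement in Definition~\ref{def:machine}.

If all registers are transparent, register $S$ contains exactly the symbols of
the events of class $S$. Hence, every distributed algorithm is implemented by a
machine. In particular, there is a winning machine if $\varphi$ is realizable.
The goal of this section is the following lemma.

\begin{lemma}\label{lem:bounded}
From $\Aut$ and $K$, one can compute $\beta\in\Nat$ with the following property.
If $\varphi$ is realizable under $A$, there is a winning machine with
$|V_\sigma(S)|\le\beta$ for all $\sigma\in\Pref(A)$ and all $S$.
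\end{lemma}

\subsection{Compressing One Class}

Fix a class $S$, and a set $D$ of finite schedules such that $N_\sigma(S)>0$ for
all $\sigma\in D$. For $c\ge1$, we call $\Mach'$ an \emph{$(S,D,c)$-version} of
$\Mach$ if
\begin{itemize}
\item $V'_\sigma(T)=V_\sigma(T)$ for all $\sigma$ and all $T\not\supseteq S$,
\item $V'_\sigma(S)=\{1,\dots,c\}$ for all $\sigma\in D$, and
\item all other registers $(\sigma,T)$ of $\Mach'$ with $T\supseteq S$ are
transparent.
\end{itemize}
Thus, register $S$ becomes small on $D$, at the price of giving perfect recall
to its strict supersets.

\begin{lemma}\label{lem:recode}
Suppose that, for every $\sigma\in D$ and every fixed $(u_T)_{T\supsetneq S}$,
the function $g_{\sigma,S}$ of $\Mach$ takes at most $c$ values. Then $\Mach$
has an equivalent $(S,D,c)$-version.
\end{lemma}

\begin{proof}
We define $\Mach'$ by induction on the schedule. We maintain that, on every
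history, each register value $v_T$ of $\Mach$ is a function of the schedule and
the values $(v'_U)_{U\supseteq T}$ of $\Mach'$.

Suppose this holds at $\tau$, and let $\sigma=\tau a$. Then $u_T$ is a function
of $(u'_U)_{U\supseteq T}$. Indeed, its input symbols occur in $u'_T$. A
component $v_{T_0}$ with $a(T_0)=T$ is determined by the values $v'_{U_0}$ with
$U_0\supseteq T_0$. Each of these occurs in $u'_{a(U_0)}$, and
$a(U_0)\supseteq T$. Therefore, the output and update functions of $\Mach'$ have
enough information to evaluate those of $\Mach$.

Let $\Mach'$ produce the same outputs as $\Mach$, and let it store $v'_T=v_T$
for $T\not\supseteq S$. If $(\sigma,T)$ is required to be transparent, then so
is $(\sigma,U)$ for all $U\supseteq T$. In this case $v'_U=u'_U$ for all
$U\supseteq T$, and these values determine $v_T$. Finally, let $\sigma\in D$.
The tuple $(v'_T)_{T\supsetneq S}$ determines $(u_T)_{T\supsetneq S}$, and hence
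a list of at most $c$ possible values of $v_S$. We let $v'_S$ be the position of
$v_S$ in that list.
\end{proof}

To preserve the parity condition when merging register values, we use
signatures.

\begin{fact}[Signatures~\cite{EJ91,Wal01}]\label{fact:signature}
Let the vertices of a directed graph carry priorities in $\{0,\dots,d\}$, such
that every infinite path satisfies the parity condition. Then one can assign to
each vertex $\nu$ a tuple $\mu(\nu)=(\mu_0(\nu),\dots,\mu_d(\nu))$ of ordinals
with the following property. For every edge from a vertex $\nu$ of priority $k$
to a vertex $\nu'$,
\begin{equation}\label{eq:signature}
(\mu_0(\nu),\dots,\mu_k(\nu))\ \ge_{\mathrm{lex}}\
(\mu_0(\nu'),\dots,\mu_k(\nu')),\quad\text{strictly if $k$ is odd.}
\end{equation}
\end{fact}

By well-foundedness, any infinite sequence of vertices whose consecutive pairs
satisfy \eqref{eq:signature} satisfies the parity condition, whether or not it
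is a path.

\begin{lemma}\label{lem:compress}
From $\Aut$ and $b\ge1$, one can compute $c$ with the following property. If
$\Mach$ is winning and $\prod_{T\not\supseteq S}|V_\sigma(T)|\le b$ for all
$\sigma\in D$, then $\Mach$ has a winning $(S,D,c)$-version.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:recode}, applied with the empty set of schedules, we may
assume that all registers $(\sigma,T)$ with $T\supseteq S$ are transparent.
Split a state into its \emph{inner part} $i=(v_T)_{T\supseteq S}$ and its
\emph{outer part} $z=(v_T)_{T\not\supseteq S}$. For
$\sigma\in D\cup\{\varepsilon\}$, we number the outer parts starting from $1$,
so that they belong to $\{1,\dots,b\}$. Let $B=\{1,\dots,b\}\times Q$.

\smallskip\noindent\textbf{The tree of inner parts.}
A \emph{node} is a pair $(\sigma,i)$ where $i$ is an inner part at $\sigma$.
Since $T\supseteq S$ implies $a(T)\supseteq S$, an inner part at $\tau a$
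contains the preceding inner part at $\tau$ as a subtuple. So the nodes form a
tree. A node is \emph{marked} if its schedule is in $D\cup\{\varepsilon\}$. The
marked nodes form a tree too, where the parent of a node is its nearest marked
strict ancestor.

Let $\nu'=(\sigma',i')$ be a marked node with parent $(\sigma,i)$. Its label
$\lambda(\nu')$ is the set of triples $((z,q),k,(z',q'))$ such that some inputs
for the rounds between $\sigma$ and $\sigma'$ lead $\Mach$ from $(i,z)$ to
$(i',z')$ and lead $\Aut$ from $q$ to $q'$, with $k$ the least priority seen.

A \emph{thread} of a sequence of labels $\lambda_1\lambda_2\cdots$ is a sequence
$s_0,k_1,s_1,k_2,\dots$ with $s_0=(1,q_0)$ and $(s_{j-1},k_j,s_j)\in\lambda_j$.
The existence of an infinite thread that violates the parity condition is an
$\omega$-regular property. So we can compute, from $b$ and $\Aut$, a
deterministic parity automaton $\Det$ that accepts a sequence of labels iff all
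its infinite threads satisfy the parity condition.

For a marked node $\nu$, consider the labels on the path from the root to $\nu$.
Let $\theta(\nu)$ be the state of $\Det$ after reading them, and let
$Z(\nu)\subseteq B$ be the set of endpoints of their threads. Thus,
$(z,q)\in Z(\sigma,i)$ iff some history with schedule $\sigma$ leads $\Mach$ to
$(i,z)$ and $\Aut$ to $q$.

Every infinite thread along an infinite branch of marked nodes comes from an
execution of $\Mach$. Since $\Mach$ is winning, $\Det$ accepts the labels of
every such branch. Give $\nu$ the priority of $\theta(\nu)$, and let $\mu$ be as
in Fact~\ref{fact:signature}.

\smallskip\noindent\textbf{Redirection.}
Two marked nodes are \emph{twins} if they have the same schedule, the same
values $(v_T)_{T\supsetneq S}$, the same set $Z$, and the same state $\theta$.
In each class of twins, fix a node with lexicographically least $\mu$. Let
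$\rho(\nu)$ be the node chosen for $\nu$.

Let $\Mach_\rho$ behave like $\Mach$, except that, at $\sigma\in D$, it replaces
the node $\nu$ it has just computed by $\rho(\nu)$. This changes only register
$S$, and the new value depends only on $(u_T)_{T\supseteq S}$. So $\Mach_\rho$
is a machine. It satisfies the hypothesis of Lemma~\ref{lem:recode} with
$c=2^{|B|}\cdot|\Det|$, where $|\Det|$ is the number of states of $\Det$. It
remains to show that $\Mach_\rho$ is winning.

Consider an execution of $\Mach_\rho$. Let $\nu_0$ be the root and
$s_0=(1,q_0)$. At the $j$-th prefix of the schedule that is in $D$, let $\nu'_j$
be the node computed, let $\nu_j=\rho(\nu'_j)$, and let $s_j\in B$ consist of
the outer part and the state of $\Aut$. Between redirections, $\Mach_\rho$
behaves like $\Mach$. Hence, $\nu_{j-1}$ is the parent of $\nu'_j$, and
$(s_{j-1},k_j,s_j)\in\lambda(\nu'_j)$ for the least priority $k_j$ seen in
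between. By induction, $s_j\in Z(\nu'_j)=Z(\nu_j)$.

Suppose there are finitely many redirections. After the last one, the machine
and $\Aut$ are in states that $\Mach$ and $\Aut$ also reach together on the same
schedule. The run of $\Aut$ therefore shares a suffix with an accepting run.

Suppose there are infinitely many. As $\mu(\nu_j)\le_{\mathrm{lex}}\mu(\nu'_j)$,
each pair $(\nu_{j-1},\nu_j)$ satisfies \eqref{eq:signature}. So
$\theta(\nu_0)\theta(\nu_1)\cdots$ satisfies the parity condition. As
$\theta(\nu_j)=\theta(\nu'_j)$, this sequence is the run of $\Det$ on
$\lambda(\nu'_1)\lambda(\nu'_2)\cdots$. It follows that the thread
$s_0,k_1,s_1,\dots$ satisfies the parity condition, and $\Aut$ accepts the
execution.
\end{proof}

\subsection{Compressing All Classes}

Compressing a class needs bounds on other classes, and it destroys the bounds on
its supersets. We may therefore have to compress the same class many times.

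\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $r$ map the classes to $\{0,\dots,K\}$. A machine is
\emph{$(r,\beta)$-small} if $|V_\sigma(T)|\le\beta$ whenever
$N_\sigma(T)\le r(T)$. Every machine is $(0,1)$-small, and we look for a winning
machine that is small for the constant map $K$.

Let $\Mach$ be winning and $(r,\beta)$-small, with $k=\min_Tr(T)<K$. Choose $S$
minimal for inclusion among the classes with $r(S)=k$, and let
\[
D=\{\sigma\mid N_\sigma(S)>0\text{ and }N_\sigma(T)\le k
\text{ for all }T\not\supseteq S\}.
\]
Lemma~\ref{lem:compress} applies with $b=\beta^{2^n}$ and yields a winning
$(S,D,c)$-version $\Mach'$. Let $\gamma$ be the maximum of $c$, $\beta$, and all
$|X_e|$. We claim that
\begin{equation}\label{eq:size}
N_\sigma(S)\le k+1\quad\Longrightarrow\quad
|V'_\sigma(S)|\le\gamma^{N_\sigma(S)} .
\end{equation}
We use induction on $\sigma$. The claim is clear if $N_\sigma(S)=0$ or
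$\sigma\in D$. Otherwise, $\sigma=\tau a$, the register is transparent, and some
$T\not\supseteq S$ has weight at least $k+1$. The second term in \eqref{eq:cap}
is then at least $k+2$, so that $N_\sigma(S)=M_\sigma(S)$.

Consider a class $T$ with $a(T)=S$. We have $T\subseteq S$ and
$N_\tau(T)\le k+1$. Moreover, $|V'_\tau(T)|\le\gamma^{N_\tau(T)}$. For $T=S$,
this is the induction hypothesis. For $T\subsetneq S$, minimality of $S$ gives
$r(T)\ge k+1$. So $V'_\tau(T)=V_\tau(T)$ has at most $\beta$ elements, and only
one if the weight is zero. Multiplying these bounds and using \eqref{eq:flow},
we get $|W'_\sigma(S)|\le\gamma^{M_\sigma(S)}$. This proves \eqref{eq:size}.

Thus, $\Mach'$ is $(r',\gamma^{k+1})$-small, where $r'(S)=k+1$, $r'(T)=0$ for
$T\supsetneq S$, and $r'(T)=r(T)$ otherwise. If the classes are listed by
increasing cardinality, $r'$ is lexicographically greater than $r$. We therefore
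reach the constant map $K$ after at most $(K+1)^{2^n}$ iterations. The
successive maps and bounds do not depend on the machine, so the final bound is
computable.
\end{proof}

\section{From Bounded-Memory Algorithms to Games}
\label{sec:games}

The machine of Lemma~\ref{lem:bounded} has bounded registers, but its functions
still depend on the whole schedule. Since the schedule is public, choosing these
functions is a game of perfect information.

\begin{fact}[B\"uchi--Landweber~\cite{BL69}]\label{fact:BL}
Let two players alternately choose letters from finite alphabets, with an
$\omega$-regular winning condition. One can compute the winner and a
finite-state winning strategy for that player.
\end{fact}

\begin{theorem}\label{thm:dec}
Let $A$ be an $\omega$-regular adversary of finite fork depth. Then $\Synth{A}$
is decidable. For every realizable formula, one can compute a finite-state
algorithm that fulfills it.
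\end{theorem}

\begin{proof}
Let $\beta$ be given by Lemma~\ref{lem:bounded}. A \emph{prescription} for
$a\in\Gamma$ is a family of update and output functions for one round with
architecture $a$, as in Definition~\ref{def:machine}, where all registers range
over $\{1,\dots,\beta\}$. There are finitely many prescriptions.

In each round of our game, Environment chooses an architecture and System
answers with a prescription for it. Starting with all registers equal to $1$, a
play determines one execution for each sequence in $X^\omega$. System wins if
$\Aut$ accepts all of them. A nondeterministic automaton recognizes the plays
that System loses, by guessing the inputs and tracking the registers and the
state of $\Aut$. So Fact~\ref{fact:BL} applies.

Suppose that $\varphi$ is realizable. Take the machine of
Lemma~\ref{lem:bounded} and, for $\sigma\in\Pref(A)$, identify $V_\sigma(S)$
with an initial segment of $\{1,\dots,\beta\}$. System plays the functions of
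this machine, extended arbitrarily, as long as the schedule is in $\Pref(A)$.
Once the schedule leaves $\Pref(A)$, every execution is accepted. So System
wins.

Conversely, let System have a finite-state winning strategy. Process $q$ stores
the state of this strategy, which depends only on the schedule, and all
registers $v_S$ with $q\in S$. In a round with architecture $a$, it can assemble
$u_T$ for every $T\ni q$. Indeed, it reads every source $e$ with $R_a(e)=T$, and
every $T_0$ with $a(T_0)=T$ contains some $p$ with $p\to_a q$. So $q$ can
compute its output and all its new registers. This is a finite-state algorithm,
and it fulfills $\varphi$ under $A$.
\end{proof}

\paragraph{Complexity.}
For fixed $A$, each iteration in the proof of Lemma~\ref{lem:bounded} costs a
bounded number of exponentials, and the number of iterations does not depend on
$\varphi$. Hence, $\Synth{A}$ is elementary whenever it is decidable and $A$ is
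$\omega$-regular. The proof uses $\varphi$ only through $\Aut$, so
Theorem~\ref{thm:dec} holds for all $\omega$-regular specifications.

\section{Reduction from Tiling for Infinite Fork Depth}
\label{sec:tiling}

The lower bound needs no regularity, and binary alphabets suffice for it.

\begin{theorem}\label{thm:undec}
Let $A$ be any adversary of infinite fork depth. Then the set of LTL formulas
that are realizable under $A$ is not recursively enumerable. If $A$ is also
$\omega$-regular, some realizable formula is not fulfilled by any finite-state
algorithm.
\end{theorem}

The second statement follows from the first, since finite-state algorithms can
be enumerated and model checked against an $\omega$-regular adversary.

A \emph{tile set} is a finite set $\Theta$ with two relations
$\Hor,\Ver\subseteq\Theta^2$. A \emph{tiling} of a subset of $\Nat^2$ labels it
with tiles so that horizontally and vertically consecutive tiles are related by
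$\Hor$ and $\Ver$, respectively. By compactness, $\Nat^2$ can be tiled iff all
finite squares can.

\begin{fact}[Berger~\cite{Ber66}]\label{fact:berger}
The tile sets that tile $\Nat^2$ are not recursively enumerable.
\end{fact}

We construct a formula $\varphi_\Theta$ that is realizable under $A$ iff
$\Theta$ tiles $\Nat^2$. The events of each class will encode a number, and
their holders must output the column of the tiling with that number. The
difficulty is that a formula cannot remember an unbounded number, so the holders
could lie about it. We make them spell it in unary again and again, in
\emph{waves}. The formula remembers only how the numbers compared in the
previous wave. This suffices to check the $\ell$-th digit of a class against
digit $\ell-1$ of a class that one of its holders does not know, in accordance
with \eqref{eq:levels}.

\subsection{Waves}

We group the rounds into \emph{steps} of $\kappa$ rounds each, for a constant
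$\kappa$ chosen below. For a finite list of natural numbers, let $\bigoplus$
return its maximum if at most one entry is positive, and its maximum plus one
otherwise. This operation is monotone in each entry.

Fix an infinite schedule $a_1a_2\cdots$. We divide its steps into consecutive
waves. Each wave comes with a \emph{count} $m(S)\in\Nat$ for every proper class
$S$. In the first wave, all counts are zero.

Consider a wave that begins after round $t$. When discussing it, ``events of
class $S$'' always refers to the classes after round $t$. For $r\ge t$, let
$S^{[r]}=(a_{t+1}\cdots a_r)(S)$ be the set of holders of these events after
round $r$. Let $S^\ell=S^{[t+\ell\kappa]}$. We define sets of proper classes by
\begin{align*}
C_1&=\{S\mid S^1\ne P\},\\
C_\ell&=\{S\in F_{\ell-1}\mid S^\ell\ne P\text{ and }
S^\ell\not\subseteq T^\ell\text{ for some }T\in F_{\ell-1}\}&&(\ell\ge2),\\
F_\ell&=\{S\in C_\ell\mid m(S)\ge\ell\}&&(\ell\ge1).
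\end{align*}
The sets $F_\ell$ decrease. The \emph{length} of the wave, in steps, is the
least $L$ with $F_L=\emptyset$. Let $s(S)$ be the number of indices $\ell$ with
$S\in F_\ell$. Then $s(S)\le m(S)$ and $s(S)<L$.

Let $U$ be a proper class. Its \emph{predecessors} are the classes $T$ with
$T^L=U$, which are proper. Its \emph{fresh events} are the events $(e,r)$ with
$r$ in this wave whose set of holders at the end of the wave is $U$. The count
of $U$ in the next wave is
\begin{equation}\label{eq:count}
m'(U)=\bigoplus\bigl(\,s(T)\text{ for each predecessor }T;\ \
1\text{ for each fresh event}\,\bigr).
\end{equation}
Waves and counts depend only on the schedule. Given also the inputs, we define a
\emph{value} $v(S)$ for each wave and each proper class. It is zero in the first
wave, and
\begin{equation}\label{eq:value}
\begin{split}
v'(U)=\bigoplus\bigl(\,&\min\{v(T),s(T)\}\text{ for each predecessor }T;\\
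&[\text{its symbol is }1]\text{ for each fresh event}\,\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{lem:values}
In every wave, $v(S)$ depends only on the symbols of the events of class $S$. As
these symbols vary, it takes exactly the values $0,\dots,m(S)$.
\end{lemma}

\begin{proof}
We use induction on the waves. The entries in \eqref{eq:value} depend on
disjoint sets of events, all of which have class $U$ when the next wave begins.
Each entry takes all values from zero up to the corresponding entry in
\eqref{eq:count}. By monotonicity, the largest value of $v'(U)$ is $m'(U)$.
Every smaller number is at most the largest entry in \eqref{eq:count}. It is
obtained by setting all other entries to zero.
\end{proof}

\begin{lemma}\label{lem:long}
If $A$ has infinite fork depth then, for every $\kappa\ge1$, the waves of the
schedules in $A$ have unbounded length.
\end{lemma}

\begin{proof}
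Suppose that all these waves have length at most $L$. Then all counts are at
most $L+1$, and a wave creates at most $\Lambda=L\kappa|E|$ events. Let $w(0)=0$
and $w(j+1)=1+2^nw(j)+\Lambda$. Fix a schedule in $A$, and write $N_r$ for the
weights after round $r$. We show that $N_t(S)\le w(m(S))$ for all proper $S$
whenever a wave begins after round $t$. This is clear for the first wave.

Assume it for a wave that consists of the rounds $t+1,\dots,t'$. For a proper
class $T$, let $w_r(T)=w(m(T))$ if $r<t+(s(T)+1)\kappa$, and $w_r(T)=w(s(T))$
otherwise. Let $h_r(U)\le\Lambda$ be the number of events created in rounds
$t+1,\dots,r$ whose set of holders after round $r$ is $U$. We claim that, for
$t\le r\le t'$ and all proper $U$,
\begin{equation}\label{eq:inv}
N_r(U)\ \le\ \sum_{T:\ T^{[r]}=U}w_r(T)+h_r(U).
\end{equation}
For $r=t$, this is the assumption. Let $r>t$. By \eqref{eq:flow} and the claim
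for $r-1$, all proper $U$ satisfy
\begin{equation}\label{eq:pre}
N_r(U)\ \le\ \sum_{T:\ T^{[r]}=U}w_{r-1}(T)+h_r(U).
\end{equation}
This gives \eqref{eq:inv}, unless $w_r(T)<w_{r-1}(T)$ for some $T$ with
$T^{[r]}=U$. In that case, $r$ is the last round of step $\ell=s(T)+1$, and
$m(T)\ge\ell$. Since $T\notin F_\ell$, we get $T\notin C_\ell$. Since
$T^\ell=U\ne P$, it follows that $\ell\ge2$, that $T\in F_{\ell-1}$, and that
$U\subseteq T_1^\ell$ for all $T_1\in F_{\ell-1}$.

Now take any class $U_1\not\supseteq U$, which is necessarily proper. Every
$T_1$ with $T_1^\ell=U_1$ lies outside $F_{\ell-1}$. Thus, $s(T_1)\le\ell-2$ and
$w_{r-1}(T_1)\le w(\ell-2)$. By \eqref{eq:pre},
$N_r(U_1)\le2^nw(\ell-2)+\Lambda$. By \eqref{eq:cap},
$N_r(U)\le w(\ell-1)=w_r(T)$. This proves \eqref{eq:inv}.

For $r=t'$, the right-hand side of \eqref{eq:inv} is the sum of the numbers
$w(s(T))$ over the predecessors of $U$, plus the number of fresh events. Let $j$
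be the largest entry in \eqref{eq:count}. If at most one entry is positive, this
sum is at most $w(j)$. Otherwise, it is at most $2^nw(j)+\Lambda\le w(j+1)$. In
both cases $N_{t'}(U)\le w(m'(U))$, which completes the induction.

By \eqref{eq:inv}, proper classes never have weight above $2^nw(L+1)+\Lambda$.
By \eqref{eq:cap}, the weight of $P$ is at most one more. So $A$ has finite fork
depth.
\end{proof}

\subsection{The Formula}

In each step, every process is to output a block
$11\,0b_1\,0b_2\cdots0b_d\,0$ of $\kappa=2d+3$ bits. The factor $11$ identifies
the beginning of a step. The positions $b_1,\dots,b_d$ are divided into the
following fields, which determines $d$:
\begin{itemize}
\item a \emph{public} bit $\start$, and a public bit $\cnt_S$ for each proper
class $S$;
\item for each proper class $S$, a bit $\val_S$ and the code $\tile_S$ of a
tile. These are the \emph{private} bits of $S$.
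\end{itemize}
We write $\val_S(\ell)$ for the content of a field in step $\ell$ of the current
wave, and similarly for the other fields. Given a tiling $\vartheta$ of
$\Nat^2$, the intended contents are
\begin{equation}\label{eq:intended}
\begin{aligned}
\start(\ell)&=[\ell=1], & \cnt_S(\ell)&=[m(S)\ge\ell],\\
\val_S(\ell)&=[v(S)\ge\ell], & \tile_S(\ell)&=\vartheta(v(S),\ell).
\end{aligned}
\end{equation}

The formula reads the waves off the outputs. An \emph{apparent wave} begins at
each step with $\start=1$. In it, the sets $S^{[r]}$, $C_\ell$, $F_\ell$ and the
numbers $s(S)$ are defined as before, with $\cnt_S(\ell)=1$ in place of
$m(S)\ge\ell$. The \emph{apparent} counts $\hat m$ and values $\hat v$ are zero
in the first apparent wave. Afterwards, they are obtained from the previous one
by \eqref{eq:count} and \eqref{eq:value}. Here, $\min\{v(T),s(T)\}$ is replaced
by the largest $\ell$ with $T\in F_\ell$ and $\val_T(\ell)=1$, or by zero if
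there is none.

The formula $\varphi_\Theta$ requires the following, for every step $\ell$ of
every apparent wave and all proper classes $S,T$.
\begin{enumerate}
\item[(R1)] The outputs are blocks as above, and $\start=1$ in the very first
step. All processes agree on the public bits. If round $r$ carries a private bit
of $S$, all processes in $S^{[r]}$ agree on it, and their common output is the
content of that bit. The field $\tile_S$ is the code of a tile.
\item[(R2)] The next step has $\start=1$ iff $F_\ell=\emptyset$.
\item[(R3)] $\val_S(1)=[\hat v(S)\ge1]$.
\item[(R4)] Let $\ell\ge2$. If $\hat v(S)\ge\hat v(T)+1$, then
$\val_S(\ell)\ge\val_T(\ell-1)$. If $\hat v(S)\le\hat v(T)+1$, then
$\val_S(\ell)\le\val_T(\ell-1)$.
\item[(R5)] If $\hat v(S)=\hat m(S)$, then $\cnt_S(\ell)=\val_S(\ell)$.
\item[(R6)] If $\ell\ge2$, then $(\tile_S(\ell-1),\tile_S(\ell))\in\Ver$. If
$\hat v(S)=\hat v(T)+1$, then $(\tile_T(\ell),\tile_S(\ell))\in\Hor$.
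\end{enumerate}

\begin{lemma}\label{lem:ltl}
An LTL formula $\varphi_\Theta$ that expresses (R1)--(R6) can be computed from
$\Theta$.
\end{lemma}

\begin{proof}
Every first-order sentence over infinite words can be effectively translated
into LTL~\cite{Kam68,GPSS80}. So it suffices to express the rules in first-order
logic.

Steps, fields, and apparent waves are located by the factors $11$ and the bits
$\start$. We have $q\in S^{[r]}$ iff at most $n-1$ links, at increasing rounds
among $t+1,\dots,r$, lead from a member of $S$ to $q$. The holders of an event
are defined in the same way. A decreasing sequence $F_1,\dots,F_\ell$ is
specified by giving, for each class, the step at which it drops out, if any. We
quantify over these fewer than $2^n$ positions and check the defining equations
at each step. Each number $\hat m(S)$ or $\hat v(S)$ has the form $j$ or $j+1$,
where $j$ is zero or the index of a definable step of the previous wave. Which
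form applies depends on whether there are two positive entries, which is
definable. Comparing these numbers thus amounts to comparing positions up to
constant offsets.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:complete}
If $\Theta$ tiles $\Nat^2$, then $\varphi_\Theta$ is realizable under every
adversary.
\end{lemma}

\begin{proof}
Let the processes output \eqref{eq:intended}. If round $r$ carries a private bit
of $S$, the processes outside $S^{[r]}$ output $0$. This is a distributed
algorithm. The current wave, its counts, and the index $\ell$ are determined by
the schedule of the previous steps, and the processes in $S^{[r]}$ know $v(S)$
by Lemma~\ref{lem:values}. By induction, the apparent waves, counts, and values
are the true ones. The rules then follow directly from \eqref{eq:intended}.
\end{proof}

For the converse, fix an algorithm that fulfills $\varphi_\Theta$ under $A$, and
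fix a schedule in $A$. We compare the executions on this schedule for different
inputs. Suppose that, for all inputs, the first $\ell$ steps of some wave are
also the first $\ell$ steps of an apparent wave. Then the following hold for
these steps.
\begin{enumerate}
\item[(I1)] If $S^\ell\not\subseteq T^\ell$, the private bits of $S$ do not
depend on the events of class $T$.
\item[(I2)] If $S^\ell\ne P$, the public bits do not depend on the events of
class $S$.
\end{enumerate}
For (I1), let $r$ be a round of these steps. By monotonicity,
$S^{[r]}\not\subseteq T^{[r]}$. By (R1), a private bit of $S$ in round $r$ is
the output of any fixed process in $S^{[r]}\setminus T^{[r]}$, and such a
process holds no event of class $T$. For (I2), use a process outside $S^\ell$.

\begin{lemma}\label{lem:honest}
For all inputs, the apparent waves, counts, and values are the true ones.
Moreover, in step $\ell$ of any wave, every $S\in C_\ell$ satisfies
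\[
\val_S(\ell)=[v(S)\ge\ell]\qquad\text{and}\qquad\cnt_S(\ell)=[m(S)\ge\ell].
\]
\end{lemma}

\begin{proof}
We use induction on the steps, for all inputs simultaneously. Consider step
$\ell$ of a wave. By induction, this is step $\ell$ of an apparent wave with
$\hat m=m$ and $\hat v=v$, and the apparent sets $F_1,\dots,F_{\ell-1}$ and
$C_\ell$ are the true ones. Let $S\in C_\ell$.

If $\ell=1$, the first equation is (R3). Let $\ell\ge2$, and choose
$T\in F_{\ell-1}$ with $S^\ell\not\subseteq T^\ell$. Then $T\ne S$ and
$m(T)\ge\ell-1$. By Lemma~\ref{lem:values} and (I1), we can change the symbols
of the events of class $T$ so that $v(T)$ takes any value up to $\ell-1$,
without changing $v(S)$ or $\val_S(\ell)$.
\begin{itemize}
\item If $v(S)\ge\ell$, make $v(T)=\ell-1$. By induction, $\val_T(\ell-1)=1$. As
$v(S)\ge v(T)+1$, rule (R4) gives $\val_S(\ell)=1$.
\item If $v(S)<\ell$, make $v(T)=\ell-2$. By induction, $\val_T(\ell-1)=0$. As
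$v(S)\le v(T)+1$, rule (R4) gives $\val_S(\ell)=0$.
\end{itemize}
So the first equation holds for all inputs.

For the second, change the symbols of the events of class $S$ so that
$v(S)=m(S)$. By (I2), this does not change $\cnt_S(\ell)$. Now apply (R5) and
the first equation.

It follows that the apparent set $F_\ell$ is the true one. By (R2), the apparent
wave ends at this step iff the wave does. If it ends, then, for each $T$, the
largest $j$ with $T\in F_j$ and $\val_T(j)=1$ (zero if there is none) is
$\min\{v(T),s(T)\}$. So the next apparent counts and values are the true ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By Fact~\ref{fact:berger} and Lemmas~\ref{lem:ltl} and~\ref{lem:complete}, it
remains to show that $\Theta$ tiles every square if $\varphi_\Theta$ is
realizable under $A$.

Let $k\ge1$. By Lemma~\ref{lem:long}, some schedule in $A$ has a wave with
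$F_{k+n}\ne\emptyset$. By the definition of the sets $C_\ell$, there are
$S_i\in F_{k+n-i}$, for $0\le i\le n$, such that
$S_i^{k+n-i}\not\subseteq S_{i+1}^{k+n-i}$ for all $i<n$. By monotonicity,
$S_i^k\not\subseteq S_{i+1}^k$. The $n+1$ nonempty sets $S_i^k$ cannot be
strictly decreasing. So there are $S,T\in F_k$ such that $S^k$ and $T^k$ are
incomparable. In particular, $m(S),m(T)\ge k$.

Fix the symbols of all events other than those of classes $S$ and $T$. By
Lemma~\ref{lem:values}, we can choose, for each even $j\le k$, an assignment
$\xi_j$ to the events of class $S$ with $v(S)=j$. For each odd $j\le k$, we
choose an assignment $\xi_j$ to the events of class $T$ with $v(T)=j$.

For even $j$, let column $j$ be the sequence $\tile_S(1),\dots,\tile_S(k)$
produced under $\xi_j$. By Lemma~\ref{lem:honest} and (I1), it does not depend
on the events of class $T$. For odd $j$, define column $j$ symmetrically from
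$\tile_T$. For $j<k$, the execution that combines $\xi_j$ and $\xi_{j+1}$
produces both columns $j$ and $j+1$. By (R6), they respect $\Ver$ and are
related by $\Hor$. Hence, the columns tile a $k\times k$ square.
\end{proof}

\section{Deciding Finiteness of the Fork Depth}
\label{sec:effective}

\emph{Cost monadic logic} extends monadic second-order logic over finite words
with atoms $|Z|\le k$. Here, $k$ is a single variable ranging over $\Nat$, and
these atoms may only occur positively. The value of a sentence on a word is the
least $k$ that makes it true, or $\infty$.

\begin{fact}[Colcombet~\cite{Col13}]\label{fact:cost}
It is decidable whether the value of a given sentence of cost monadic logic is
bounded on a given regular language of finite words.
\end{fact}

\begin{theorem}\label{thm:effective}
Given an automaton for an $\omega$-regular adversary, one can decide whether its
fork depth is finite and, if so, compute it.
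\end{theorem}

\begin{proof}
Let $\sigma=a_1\cdots a_t$. A \emph{vertex} is a pair $x=(r,S)$ with
$1\le r\le t$. We write $N(x)$ and $M(x)$ for the numbers of
Definition~\ref{def:depth} after round $r$, and give each event weight $1$.

Suppose that some vertices are \emph{marked}. The only \emph{origin} of a marked
vertex is the vertex itself. The origins of an unmarked vertex $(r,S)$ are the
events $(e,r)$ with $R_{a_r}(e)=S$ and, if $r>1$, the origins of all $(r-1,T)$
with $a_r(T)=S$. This is a disjoint union. For marked vertices $x=(r,S)$ and
$y$, write $x\Rightarrow y$ if $y$ is an origin of some $(r,T)$ with
$T\not\supseteq S$. The marking is \emph{$k$-good} if every vertex has at most
$k$ origins, $\Rightarrow$ is acyclic, and every $\Rightarrow$-path has at most
$k$ vertices.

Suppose that all weights along $\sigma$ are at most $k$. Mark the vertices with
$N(x)<M(x)$. For these, the minimum in \eqref{eq:cap} is its second term, so
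they have positive weight. By \eqref{eq:flow}, the weight of every vertex is the
sum of the weights of its origins. Moreover, $x\Rightarrow y$ implies
$N(y)<N(x)$. So this marking is $k$-good.

Conversely, take any $k$-good marking. The weight of a vertex is at most the sum
of the weights of its origins. Let $x$ be marked, and let the longest
$\Rightarrow$-path from $x$ have $j$ vertices. By \eqref{eq:cap} and induction
on $j$, we get $N(x)\le1+k(k+1)^{j-1}\le(k+1)^j$. Hence, all weights along
$\sigma$ are at most $(k+1)^{k+1}$.

The fork depth is therefore finite iff, for some $k$, every $\sigma\in\Pref(A)$
has a $k$-good marking. Encode a set of vertices and events as a fixed-length
tuple of sets of positions. Bounding each component bounds the cardinality up to
a constant factor. Origins and the transitive closure of $\Rightarrow$ are
definable in monadic second-order logic. So cost monadic logic can express that
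there is a marking for which $\Rightarrow$ is acyclic, every set of origins of a
vertex is small, and every set linearly ordered by $\Rightarrow^+$ is small.
Since $\Pref(A)$ is effectively regular, Fact~\ref{fact:cost} decides
finiteness.

If the fork depth is finite, only finitely many pairs of a weight vector and a
state of an automaton for $\Pref(A)$ are reachable by words in $\Pref(A)$.
Exploring them yields its value.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}

When an $\omega$-regular adversary publicly controls the links and the access to
inputs, the fork depth determines whether synthesis is decidable, for any number
of processes. It also determines whether finite memory and bounded messages are
always enough, and it can be computed.

Our algorithm runs in time bounded by a tower of exponentials whose height
depends on the number of processes and the fork depth. We have not determined
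the optimal height. Two extensions of the model also remain open. The first adds
channels of bounded capacity whose contents are visible to the specification, as
in~\cite{FS05}. The second lets each process see only the part of the schedule
in its causal past, as in~\cite{BBFGNS26}. In both, the histories with a given
public part no longer form a product of independent classes, which our
compression and our reduction both use.

\begin{thebibliography}{99}

\bibitem{BBBFS20}
B.~B\'erard, B.~Bollig, P.~Bouyer, M.~F\"ugger \& N.~Sznajder (2020):
\emph{Synthesis in Presence of Dynamic Links}. In: GandALF 2020.
arXiv:2002.07545.

\bibitem{BBBFS22}
B.~B\'erard, B.~Bollig, P.~Bouyer, M.~F\"ugger \& N.~Sznajder (2022):
\emph{Synthesis in presence of dynamic links}. Information and Computation 289.

\bibitem{Ber66}
R.~Berger (1966): \emph{The undecidability of the domino problem}. Memoirs of
the American Mathematical Society 66.

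\bibitem{BDS23}
D.~Berwanger, L.~Doyen \& T.~Soullard (2023): \emph{Synthesising
Full-Information Protocols}. arXiv:2307.01063.

\bibitem{BKP11}
D.~Berwanger, {\L}.~Kaiser \& B.~Puchala (2011): \emph{A perfect-information
construction for coordination in games}. In: FSTTCS 2011.

\bibitem{BM17}
D.~Berwanger \& A.~B. Mathew (2017): \emph{Infinite games with finite knowledge
gaps}. Information and Computation 254. arXiv:1411.5820.

\bibitem{BMB18}
D.~Berwanger, A.~B. Mathew \& M.~van den Bogaard (2018): \emph{Hierarchical
information and the synthesis of distributed strategies}. Acta Informatica
55(8), pp. 669--701.

\bibitem{BMR16}
D.~Berwanger, A.~B. Mathew \& R.~Ramanujam (2016): \emph{A Retraction Theorem
for Distributed Synthesis}. arXiv:1604.07564.

\bibitem{BBFGNS26}
B.~Bollig, P.~Bouyer-Decitre, M.~F\"ugger, D.~Ghosh, T.~Nowak \& N.~Sznajder
(2026): \emph{Distributed LTL Synthesis under Arbitrary Message Adversaries}.
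arXiv:2611.04561.

\bibitem{BL69}
J.~R. B\"uchi \& L.~H. Landweber (1969): \emph{Solving sequential conditions by
finite-state strategies}. Transactions of the American Mathematical Society 138,
pp. 295--311.

\bibitem{CS09}
B.~Charron-Bost \& A.~Schiper (2009): \emph{The Heard-Of model: computing in
distributed systems with benign faults}. Distributed Computing 22(1), pp.
49--71.

\bibitem{Col13}
T.~Colcombet (2013): \emph{Regular cost functions, Part I: logic and algebra
over words}. Logical Methods in Computer Science 9(3:3).

\bibitem{EJ91}
E.~A. Emerson \& C.~S. Jutla (1991): \emph{Tree automata, mu-calculus and
determinacy}. In: FOCS 1991, pp. 368--377.

\bibitem{FS05}
B.~Finkbeiner \& S.~Schewe (2005): \emph{Uniform distributed synthesis}. In:
LICS 2005, pp. 321--330.

\bibitem{GPSS80}
D.~Gabbay, A.~Pnueli, S.~Shelah \& J.~Stavi (1980): \emph{On the temporal
analysis of fairness}. In: POPL 1980, pp. 163--173.

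\bibitem{GSZ09}
P.~Gastin, N.~Sznajder \& M.~Zeitoun (2009): \emph{Distributed synthesis for
well-connected architectures}. Formal Methods in System Design 34(3), pp.
215--237.

\bibitem{Gim22}
H.~Gimbert (2022): \emph{Distributed Asynchronous Games With Causal Memory are
Undecidable}. Logical Methods in Computer Science 18(3). arXiv:2110.14768.

\bibitem{Kam68}
H.~Kamp (1968): \emph{Tense Logic and the Theory of Linear Order}. Ph.D. thesis,
University of California, Los Angeles.

\bibitem{KLO10}
F.~Kuhn, N.~Lynch \& R.~Oshman (2010): \emph{Distributed computation in dynamic
networks}. In: STOC 2010, pp. 513--522.

\bibitem{KV01}
O.~Kupferman \& M.~Y. Vardi (2001): \emph{Synthesizing distributed systems}. In:
LICS 2001, pp. 389--398.

\bibitem{PR79}
G.~L. Peterson \& J.~H. Reif (1979): \emph{Multiple-person alternation}. In:
FOCS 1979, pp. 348--363.

\bibitem{PR90}
A.~Pnueli \& R.~Rosner (1990): \emph{Distributed reactive systems are hard to
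synthesize}. In: FOCS 1990, pp. 746--757.

\bibitem{Wal01}
I.~Walukiewicz (2001): \emph{Pushdown processes: games and model-checking}.
Information and Computation 164(2), pp. 234--263.

\end{thebibliography}

\end{document}
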